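# COXETER GROUPS, EULER CHARACTERISTIC AND THE MEMBERSHIP PROBLEM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a Coxeter group of extra-large type with all exponents finite has solvable membership problem if and only if no set of three or more generators spans a subgroup of positive Euler characteristic. In the solvable case subgroup graphs may be infinite, but they are eventually periodic and computable, and they decide quasiconvexity and finite index. The unsolvability holds for all groups of extra-large type. The solvability holds with infinite exponents under a further condition, which cannot be omitted.

## §1. Introduction.

Schupp [S] solved the uniform membership problem for Coxeter groups of extra-large type which satisfy his Reduction Hypothesis. His algorithm enlarges the graph of a subgroup by completing relator cycles, and the perimeter method of McCammond and Wise [M-W1] shows that it stops. The resulting finite graph decides membership and finite index in quadratic time and shows that the subgroup is quasiconvex. He conjectured that the hypothesis is unnecessary.

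Later work has tied these questions to Euler characteristics. If those defined below are all negative, the group is locally quasiconvex by Wise's theory of sectional curvature ([W], [J-W, §4]). It is then subgroup separable by Haglund and Wise [H-W1], [H-W2]. Jankiewicz and Wise [J-W] found incoherent groups of extra-large type, so the conjecture fails for quasiconvexity. Jaikin-Zapirain and Linton [J-L] and Fisher, Linton and Sánchez-Peralta [F-L-S] determined which two-dimensional Coxeter groups are coherent. None of this settles the membership problem beyond the locally quasiconvex case.

In this paper we allow the completion process to run forever. If no Euler characteristic is positive, only boundedly many vertices are unfinished at any time, and under one further condition this forces the limit to be periodic. If some Euler characteristic is positive, we show that a subgroup graph can simulate a counter machine.

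Let $G=\langle S;\ s^2,\ (st)^{m_{st}}\rangle$ be a Coxeter group with $|S|\ge3$. It is of *extra-large type* if $4\le m_{st}\le\infty$ for all $s\ne t$, and we always assume this. Two generators are *related* if $m_{st}<\infty$. The graph $\Gamma$ has vertex set $S$ and joins related generators. A subset $T\subseteq S$ generates the *special subgroup* $G_T$, whose Euler characteristic is
$$\chi(T)=1-\frac{|T|}2+\sum_{\{s,t\}\subseteq T}\frac1{2m_{st}}.$$
We call $T$ *critical* if $|T|\ge3$ and $\chi(T)=0$.

**The Curvature Hypothesis.** *$\chi(T)\le0$ whenever $|T|\ge3$.*

**The Nesting Condition.** *If $T\subsetneq T'$ are both critical, then each generator in $T$ is related to some generator in $T'-T$.*

The Nesting Condition is automatic if all $m_{st}$ are finite, or if no critical set contains another. The Reduction Hypothesis gives $\sum 1/m_{st}<|T|/2$ for every nonempty $T$, so it implies the Curvature Hypothesis and excludes critical sets.

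**Theorem I.** *There is an algorithm which, given a group $G$ satisfying the Curvature Hypothesis and the Nesting Condition, generators of a subgroup $H$, and a word $w$:*

(1) *Computes an eventually periodic subgroup graph for a subgroup of finite index in $H$.*

(2) *Decides whether $H$ is quasiconvex and, if it is, finds a quasiconvexity constant.*

(3) *Decides whether $H$ has finite index.*

(4) *Decides whether $w\in H$. For fixed $G$ and $H$ this takes time linear in $|w|$.*

**Theorem II.** *If $G$ does not satisfy the Curvature Hypothesis, then $G$ has a finitely generated subgroup with unsolvable membership problem.*

With the description of coherence in [F-L-S], these give the following.

**Corollary.** *Suppose that all $m_{st}$ are finite. Then $G$ has solvable uniform membership problem if and only if it satisfies the Curvature Hypothesis, that is, if and only if it is coherent.*

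For example, if there are $n$ generators and all exponents equal $m$, the problem is solvable exactly when $n\le 2m-2$. The Reduction Hypothesis asks for $n<\frac23m+1$.

Theorem I applies to groups which are not locally quasiconvex, since a critical $G_T$ virtually maps onto $\mathbb Z$ with finitely generated kernel. An example has seven generators, two exponents equal to $8$ and the rest equal to $4$. Part (1) is a tameness theorem of the kind conjectured for mapping tori of free groups in [L].

**Theorem III.** *There is a group with $17$ generators and exponents in $\{4,\infty\}$ which satisfies the Curvature Hypothesis and has a finitely generated subgroup with unsolvable membership problem.*

So the Nesting Condition cannot simply be deleted. We do not classify the groups which satisfy the Curvature Hypothesis and violate this condition. We also give no time bound for part (1) of Theorem I, and we add nothing on separability.

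We collect the facts which we use. The Davis complex $X$ is the Cayley graph of $G$ with a $2m_{st}$-gon in each relator cycle. It is CAT(0) and hyperbolic [D]. A *wall* is the fixed tree of a reflection. Its stabilizer acts on it cocompactly, and it bounds two closed convex *half-spaces*. Half-spaces give a neighbourhood basis at each point of $\partial X$. We write $b_i$ for the $i$-th $L^2$-Betti number.

(A) $G$ is virtually compact special [H-W2]. Hence it is virtually RFRS and its quasiconvex subgroups are virtual retracts [H-W1]. A finite product of cosets of quasiconvex subgroups is profinitely closed [Mi].

(B) (Kielak [Ki, Theorem 5.2].) Let $V$ be a finitely generated RFRS group with Linnell division ring $\mathcal D$. Let $C$ be a complex of finitely generated free $\mathbb QV$-modules in degrees $\le1$, free in all degrees, whose homology over $\mathcal D$ vanishes in degrees $\le1$. Then there are a subgroup $V'$ of finite index and an open set $U\subseteq H^1(V';\mathbb R)$ such that the Novikov homology of $C$ over $V'$ vanishes in degrees $\le1$ for $\pm\varphi$, for all $\varphi\in U$. The closure of $U$ contains $H^1(V;\mathbb R)$. In particular, if $V\ne1$ and $b_1(V)=0$, the rational characters in $U$ are *fibred*, that is, have finitely generated kernel.

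(C) If the Curvature Hypothesis holds, then $G$ is coherent [J-L] and $b_2(G)=0$ [F-L-S].

(D) Intersections of quasiconvex subgroups are quasiconvex, and their limit sets are the intersections of the limit sets. An infinite quasiconvex subgroup has finite index in its commensurator, which is the stabilizer of its limit set [K-S]. Boundedly many translates of this limit set pass through any point [G-M-R-S], and so no translate properly contains another.

## §2. The Construction.

We assume the hypotheses of Theorem I. Find a torsion-free normal subgroup $K$ of finite index and put $\bar X=K\backslash X$. Polygons embed in $\bar X$. Generators and coset representatives for $H\cap K$ in $H$ are computable, so we may assume that $H\le K$.

A *complex over $G$* is a connected 2-complex $Y$ with a combinatorial immersion into $\bar X$. Its 1-skeleton is a graph labelled by $S$. The following condition is Schupp's.

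**The Relator Path Property.** *If a path in $Y$ runs along all but three edges of a polygon of $\bar X$, then it lies on a polygon of $Y$ which maps to that polygon.*

**Lemma 1.** *If $Y$ has this property, then $\tilde Y\to X$ is injective and is a quasi-isometric embedding. Dehn reduced paths with endpoints in $\tilde Y$ stay close to $\tilde Y$. All constants are computable from $G$.*

*Proof.* Call a path *tight* if it does not backtrack and never runs along all but three edges of a polygon. Since $2m-3>m$ for $m\ge4$, Dehn reduced paths are tight, and so are the images of geodesics of $\tilde Y$.

By [M-W2, Theorem 9.4], a reduced diagram other than a vertex, a polygon or a ladder has at least three spurs or shells. Here a shell has all but at most three of its edges consecutive on the boundary. In a diagram between two tight paths, each spur or shell must contain one of the two endpoints in the interior of its outer path. So a closed tight path is trivial, and two tight paths with the same endpoints bound a polygon or a ladder. The lemma follows. □

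Let $Y_0$ be the folded bouquet of the generators of $H$. Given $Y_n$, choose a path which violates the Relator Path Property, attach the missing polygon using three new edges and two new vertices, and fold. This gives $Y_{n+1}$. Make the choices so that every violation is eventually treated, and let $Y$ be the direct limit.

The group $\pi_1Y_0$ maps onto each $\pi_1Y_n$, and $Y$ has the Relator Path Property. By Lemma 1, $Y$ embeds in $H\backslash X$ and $\pi_1Y=H$.

A vertex is *full of type $T$* if $T$ is critical, the edges at the vertex are labelled exactly by $T$, and all corners between related elements of $T$ are present. A critical set has at least four elements, so $\chi(T-s)\le0$ for $s\in T$. This gives $\sum_{t\in T-s}1/m_{st}\ge1$. Thus every edge at a full vertex lies on at least four polygons.

*Adjacent full vertices have the same type.* Let the types be $T,T'$ and let $s$ label the edge. Then $s$ has the same neighbours in $T$ as in $T'$, so $|T\cap T'|\ge5$. Now
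$$\chi(T\cap T')\ge\chi(T)+\chi(T')-\chi(T\cup T')\ge0,$$
so $T\cap T'$ is critical. The Nesting Condition, applied to $s$, gives $T=T\cap T'=T'$.

**Lemma 2.** *The number of vertices of $Y_n$ which are not full is bounded independently of $n$.*

*Proof.* We use the curvature of [W],
$$\kappa(v)=1-\frac{\deg v}2+\sum_{R\ni v}\frac1{|\partial R|},$$
where $R$ runs over polygons. Its total is $\chi(Y_n)\ge1-\operatorname{rank}\pi_1Y_0$.

A vertex is *old* if it comes from $Y_0$. Every other vertex lies on a polygon. Call it *private* if it has degree 2, so that it lies on just one polygon $R$.

Consider the first step at which a polygon mapping to $R$ was attached. A private vertex of $R$ is the image of one of the two vertices created at that step, since a vertex created earlier lies on the image of an earlier polygon. So $R$ has at most two private vertices, and if there are two they are adjacent. Divide their curvature equally between the two vertices of $R$ next to them. Each of these receives at most $\frac18$, through an edge which lies only on $R$.

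Let $v$ be neither old nor private, so that $\deg v\ge3$. Let $A_1$ be the set of labels of the edges through which $v$ receives curvature, and let $A_0$ be the set of other labels at $v$. Each element of $A_1$ contributes at most $-\frac12+\frac18+\frac18$. Hence the new curvature satisfies
$$\kappa'(v)\le\chi(A_0)-\tfrac14|A_1|.$$

- If $A_1$ is empty then $\kappa'(v)\le0$, with equality only if $v$ is full.
- If $A_1$ is nonempty and $|A_0|\ge2$ then $\kappa'(v)\le-\frac18$.
- If $A_0$ is empty then the corners pair off $A_1$, so $|A_1|\ge4$. Each corner has been counted twice, so $\kappa'(v)<0$.
- If $|A_0|=1$ then $\kappa'(v)\le0$. Equality means that $v$ has degree 3, that its $A_0$-edge lies on exactly two octagons, and that $v$ is next to a pair of private vertices on each. Call such a vertex *exceptional*.

If $v$ is exceptional, the other end of its $A_0$-edge is neither full nor private. Nor is it exceptional, because the two vertices of an octagon next to a private pair are not adjacent. So it is old or has $\kappa'<0$.

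There are boundedly many old vertices, and $\kappa'$ takes finitely many values. The lower bound on the total therefore bounds the number of vertices with $\kappa'<0$, and hence the number of exceptional vertices. Finally, each private vertex is adjacent to a vertex which is neither private nor full. □

Let $Q$ be a finite complex over $G$ with disjoint connected subcomplexes $\tau,\tau'$ which are isomorphic over $\bar X$. A *chain* is an infinite sequence of copies of $Q$, with $\tau'$ in each copy glued to $\tau$ in the next. It is *tame* if $\pi_1\tau$ and $\pi_1Q$ have the same nontrivial image in $K$. A complex is *eventually periodic* if it consists of a finite connected complex and finitely many chains attached along their initial copies of $\tau$.

**Lemma 3.** *The complex $Y$ is eventually periodic, with tame chains.*

*Proof.* Any finite set of vertices of $Y$ lifts to some $Y_n$ with the same links. So all but finitely many vertices of $Y$ are full.

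Let $Z_n$ be the set of vertices of $Y$ which have a preimage in $Y_n$ with the same link. These finite sets increase and exhaust $Y$. Suppose that an edge $vv'$ leaves $Z_n$, and lift it at such a preimage of $v$. If $v'$ and both ends of the lift were full, all of them would have the type of $v$, and $v'$ would lie in $Z_n$. By Lemma 2, the number of edges leaving $Z_n$ is therefore bounded. In particular $Y$ has finitely many ends.

Replace $Z_n$ by its component containing the basepoint. Take $n$ so large that it contains the image of $Y_0$ and all vertices which are not full, and separates the ends. Let $U$ be an infinite component of the complement. Its vertices are full of a single type $T$, and the set $\delta U$ of edges leaving it has bounded size.

Consider the equivalence relation on $\delta U$ generated by lying on a common polygon. Each class is a cocycle modulo 2 which vanishes on the image of $Y_0$, and hence on all loops. Any two edges of $\delta U$ lie on a loop which crosses $\delta U$ nowhere else. So there is only one class. Thus the union $\tau$ of the polygons containing an edge of $\delta U$ is connected and of bounded size.

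Let $U^+$ be the union of the polygons meeting $U$. Let $Y^-$ be the union of $\tau$ and the cells disjoint from $U$. Then $Y=Y^-\cup_\tau U^+$, so $H$ is the amalgam of the images of $\pi_1Y^-$ and $\pi_1U^+$ over the image $H_\tau$ of $\pi_1\tau$. The first image is all of $H$, so the second is $H_\tau$.

Therefore $U^+$ embeds in $H_\tau\backslash X$. There $U$ is the set of vertices reached from $U\cap\tau$ along $T$-edges without crossing $\delta U$. So the triple $(U^+,\tau,U)$ is determined by the map $\tau\to\bar X$, the set $U\cap\tau$ and $T$. It has only finitely many isomorphism types over $\bar X$, as in the context-free graphs of Muller and Schupp [M-S].

Fix an end, and choose $n\ll n'$ for which its two triples are isomorphic. The isomorphism $\sigma$ maps $U^+$ into itself and moves every point further from $\tau$. The part $Q$ between $\tau$ and $\sigma\tau$ is finite, and $U^+$ is the chain $Q\cup\sigma Q\cup\cdots$. If $H_\tau$ were trivial, the sets $U-\sigma^jU$ would be Følner sets in the nonamenable group $G_T$. So the chain is tame. Putting the first copy of each $Q$ into the finite part completes the proof. □

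*Proof of Theorem I.* Search for an eventually periodic complex $Y'$ with basepoint such that:

- $Y'$ is a complex over $G$ with the Relator Path Property;
- the generators of $H$ label loops at the basepoint;
- the fundamental group of the finite part maps into $H$, and the chains are tame.

The first two conditions are decidable by periodicity, and the third can be confirmed by enumeration. By Lemma 3 the search ends. By Lemma 1, $\pi_1Y'=H$ and $Y'$ embeds in $H\backslash X$. This proves (1).

For (4), Dehn reduce $w$ and read it, recording the current point as a vertex of $Y'$ followed by a word of bounded length. If $w\in H$, Lemma 1 shows that the record can be updated after each letter by a bounded search in $Y'$. A last bounded search recognizes the basepoint. Reject if any search fails. A vertex of a chain is given by a vertex of $Q$ and a counter, so the time is linear.

If $Y'$ is finite, Lemma 1 gives a quasiconvexity constant. Otherwise $H\backslash X$ has essential loops of bounded length arbitrarily far from the basepoint, which is impossible for a torsion-free quasiconvex subgroup. This proves (2).

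If $H$ has finite index, then $Y'$ is finite. Every vertex of $X$ lies on a bi-infinite geodesic, and so lies within a computable distance of $\tilde Y'$. This gives a computable bound for the index if it is finite, and we test it by listing cosets using (4). □

## §3. Counter Machines.

We encode counters by prime powers, following Conway [C]. Passing from a counter machine to a double coset, and then to a subgroup of an amalgam, is the scheme used by Kazachkov [Ka] for right-angled Artin groups. In a hyperbolic group we need fibred subgroups in place of commuting elements.

**Proposition.** *Let $M\le G$ be finitely generated with $b_1(M)=0$. Let $t,t'\in M$ have infinite order and no common fixed point in $\partial X$. Then $P=\langle M,g;\ g^{-1}tg=t'\rangle$ has a finitely generated subgroup $H$ such that membership in $H\langle g\rangle$ is unsolvable.*

*Proof.* Suitable powers of $t,t'$ freely generate a quasiconvex subgroup. By (A), some RFRS subgroup $M_1$ of finite index in $M$ has a homomorphism $\theta$ to $\mathbb Z^2$ taking powers of $t,t'$ to nonzero multiples of the two basis vectors. Let $M_2\le M_1$ be given by (B), and choose $n$ with $t^n,t'^n\in M_2$.

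The group $M_3=M_2\cap\theta^{-1}(\theta\langle t^n,t'^n\rangle)$ meets $\langle t\rangle$ and $\langle t'\rangle$ exactly in $\langle t^n\rangle$ and $\langle t'^n\rangle$. By Britton's Lemma we may replace $M,t,t'$ by $M_3,t^n,t'^n$.

By the closure statement in (B), the ratio $\lambda(\varphi)=\varphi(t)/\varphi(t')$ now takes, on fibred characters, all rational values in some interval near $\frac12$ and in some interval near $2$. Hence *every positive rational is a product of such ratios*.

An instruction of a counter machine increments a counter, decrements it, tests it for being zero or for being positive, or does nothing. The machine is *reversible* if two instructions with the same source state, or with the same target state, are always complementary tests. By Morita [Mo, §3], for each partial computable function $\psi$ there is a reversible machine taking $(i,0)$ to $(i,\psi(i))$, with all other counters zero at the beginning and at the end.

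Let $\psi$ be total and injective with nonrecursive range. We use Bennett's method [B]. Run the machine for $\psi$, and then run the machine for $\psi^{-1}$ backwards, reaching $(0,\psi(i))$ in a state $q$. Undo both runs, increment $i$, and repeat. This is a reversible machine. The initial configuration with $i=0$ has no predecessor, and its orbit contains $(0,j)$ in state $q$ exactly when $j$ is in the range of $\psi$.

Give each state a copy of $\mathbb Z$, called a *line*, and encode the counters by $2^{c_1}3^{c_2}\cdots$. An instruction becomes a map $x\mapsto\mu x$ between lines, with $\mu\in\{p,1/p,1\}$ for a prime $p$. Its domain and range are unions of residue classes modulo $p$. By reversibility these maps form one partial injection.

Fix a fibred character $\varphi$ with $\lambda(\varphi)>0$, and let $m\in M$ act on each of these lines by adding $\varphi(m)$. For each instruction choose fibred characters $\varphi_1,\dots,\varphi_k$ with
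$$\varphi_1(t')=\mu\varphi(t),\qquad\varphi_{i+1}(t')=\varphi_i(t),\qquad\varphi(t')=\varphi_k(t).$$
This is possible, since we need only $\mu\lambda(\varphi)\prod\lambda(\varphi_i)=1$. Insert $k$ new lines on which $M$ acts through $\varphi_1,\dots,\varphi_k$. Let $g$ send the domain of the instruction to the first new line by $x\mapsto\mu x$. Let it carry the range along the new lines, and then to the target line, by the identity.

Scale all the characters by a common factor, so that their values are integers divisible by all the primes in use. Then $g$ is a partial injection with $t$-invariant domain and $t'$-invariant range, and $(xt)g=(xg)t'$.

Complete this to a right action of $P$ freely. Wherever $g$ or $g^{-1}$ is undefined, attach a new regular $M$-orbit along the relevant orbit of $t$ or $t'$, and repeat. The $M$-orbits and the gluings between them form a finite graph with trees attached.

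Let $H$ be the stabilizer of the initial configuration $x_0$. It is the fundamental group of a finite graph of groups. The edge groups are trivial and the vertex groups are kernels of fibred characters, so $H$ is finitely generated.

A $g$-orbit which enters one of the trees never returns. So it is undecidable whether the point $3^j$ of the line $q$ lies in $x_0\langle g\rangle$. The lines consist of finitely many $M$-orbits. Hence, given $j$, we can either see that this point is outside $x_0P$ or compute $p\in P$ taking $x_0$ to it. In the second case it lies in $x_0\langle g\rangle$ if and only if $p\in H\langle g\rangle$. □

We apply the Proposition through the following remark. Let $P$ be any group, let $g\in P$ have infinite order, and let $1\ne r\in J$. The amalgam $P*_{\langle g\rangle}(J\rtimes\langle g\rangle)$ is the semidirect product of $P$ with a free product of conjugates of $J$ indexed by $P/\langle g\rangle$. So for $H\le P$ and $p\in P$,
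$$prp^{-1}\in\langle H,J\rangle\iff p\in H\langle g\rangle.\tag{$*$}$$

*Proof of Theorem III.* Let $T_1,T_2,T_3$ each span a complete graph on seven vertices with one edge deleted, and label all edges by 4. Glue $T_1$ to $T_2$ along their unrelated pairs $\{a,b\}$. Choose $c\in T_1-T_2$ and $d\in T_2-T_1$, and identify $\{c,d\}$ with the unrelated pair of $T_3$.

The Curvature Hypothesis says that any $n\ge3$ vertices span at most $4n-8$ edges. This holds in each $T_i$ and survives gluing along an unrelated pair. Each $T_i$ is critical, so $b_1(G_{T_i})=0$ by (C).

Take $K$ inside the commutator subgroup of $G$. Put $M_i=K\cap G_{T_i}$ for $i=1,2$, and let $K\cap\langle a,b\rangle=\langle u\rangle$. Then $M=\langle M_1,M_2\rangle=M_1*_{\langle u\rangle}M_2$ has $b_1(M)=0$.

Let $\epsilon$ be the base edge of the Bass–Serre tree of $G_{T_1}*_{\langle a,b\rangle}G_{T_2}$. The edges $\epsilon,c\epsilon$ lie in different $M_1$-orbits, and $\epsilon,d\epsilon$ lie in different $M_2$-orbits. The element $g=cd$ takes $d\epsilon$ to $c\epsilon$. Hence $P=\langle M,g\rangle$ is the HNN extension with $g^{-1}(cuc)g=dud$. The elements $cuc$ and $dud$ have no common power, so the Proposition gives $H\le P$.

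By (A) and (B), some torsion-free subgroup of finite index in $G_{T_3}$ meets $\langle c,d\rangle$ in a subgroup $\langle g^j\rangle$ and has a fibred character which is nonzero on $g^j$. Let $J$ be its kernel. Let $P_j\le P$ consist of the elements whose $g$-exponent is divisible by $j$.

Both $P_j$ and $J\rtimes\langle g^j\rangle$ meet $\langle c,d\rangle$ in $\langle g^j\rangle$, so they generate their amalgam in $G$. The set $H\langle g\rangle$ is a finite union of two-sided translates of $(H\cap P_j)\langle g^j\rangle$. By $(*)$, membership in $\langle H\cap P_j,J\rangle$ is unsolvable. □

## §4. Positive Euler Characteristic.

We now prove Theorem II. Passing to a special subgroup, we may assume that $\chi(S)>0$ and that $\chi(T)\le0$ for all proper subsets with $|T|\ge3$. This has two consequences for $\Gamma$.

First, $|S|\ge4$ and $\chi(S-s)\le0$. So $\sum_t1/m_{st}>1$, and *every vertex has degree at least five*.

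Second, *if $G_C$ is finite then $\Gamma-C$ is connected*. Otherwise $\Gamma$ is the union of the full subgraphs on proper subsets $A,B$ with $A\cap B=C$, and $\chi(S)=\chi(A)+\chi(B)-\chi(C)<0$. In particular $G$ is one-ended [D, Theorem 8.7.2].

**Lemma 4.** *There is an incoherent, one-ended, quasiconvex subgroup $L\le G$ with $b_1(L)=0$ such that no conjugate of $L$ virtually contains an infinite special subgroup.*

*Proof.* Choose an element $c$ of infinite order in each infinite special subgroup, and a wall $w_c$ separating its two fixed points. A power of $c$ and a subgroup of finite index in $\operatorname{Stab}w_c$ generate their free product, and it is quasiconvex [G]. By (A), we can choose a normal RFRS subgroup $K$ of finite index with characters $\psi_c:K\to\mathbb Z$ which vanish on $K\cap\operatorname{Stab}w_c$ but not on $K\cap\langle c\rangle$.

Let $n$ be a large prime, and let $d$ be the index of $K_n=[K,K]K^n$ in $G$. Consider the walls $xkw_c$, where $x$ runs over a transversal of $K$ in $G$ and $k\in K$ satisfies $\psi_c(k)\equiv0\pmod n$. This family is $K_n$-invariant. In the barycentric subdivision of $K_n\backslash X$ it occupies $O(d/n)$ simplices.

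Cutting along these walls leaves $O(d/n)$ pieces, of total Euler characteristic $d\chi(S)+O(d/n)$. So some piece has Euler characteristic at least 2. Its group $V$ acts freely and cocompactly on a convex region, so $V$ is quasiconvex and $\chi(V)>0$.

The fixed points of any conjugate $(xk)c(xk)^{-1}$ are separated by all the walls $xkc^jw_c$, and some of these belong to the family. So $V$ contains no nontrivial power of a conjugate of $c$.

By the Appendix, $V$ has a quasiconvex subgroup $L=J\rtimes\mathbb Z$ with $J$ finitely generated and one-ended. Then $L$ is one-ended and $b_1(L)=0$. In a finitely generated group of cohomological dimension two, a finitely presented normal subgroup of infinite index is free [Bi]. So $J$ is not finitely presented. □

The limit set $\Lambda$ of $L$ is connected and is not all of $\partial X$. Call its translates *sheets*. Let $\mathcal G$ be the graph whose vertices are the sheets, two being adjacent when they meet. For each $k$ there is a finite set $B$ of sheets with $\Lambda\in B$ and $|B\cap sB|>k$ for all $s\in S$. We call such a set *$k$-thick*.

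The next proof uses ideas from the theory of vertex cuts [D-K].

**Lemma 5.** *The graph $\mathcal G$ remains connected when finitely many sheets are removed.*

*Proof.* We first show that $\mathcal G$ is connected. Let $\Lambda^*$ be the union of the sheets in the component of $\Lambda$. If a wall meets $\Lambda^*$ at infinity, its reflection preserves this component. Every other wall has the connected set $\Lambda^*$ on one side.

Let $Z$ be the set of vertices of $X$ lying on the same side as $\Lambda^*$ of all these other walls. It is convex in the Cayley graph. It is nonempty, since it contains any geodesic line with ends in $\Lambda$. After translating, assume that $1\in Z$.

If $h,hs\in Z$, then the reflection $hsh^{-1}$ preserves the component and hence preserves $Z$. It follows that $Z=G_T$ for $T=S\cap Z$, and that $G_T$ is the stabilizer of the component. So $G_T$ contains a conjugate of $L$. Proper special subgroups are coherent by (C), so $T=S$ and $\mathcal G$ is connected.

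By (D), the $L$-orbit of a neighbour of $\Lambda$ is infinite, so all degrees are infinite. Suppose that some finite set separates $\mathcal G$, and let $F$ be such a set of least size $k$. Each component of $\mathcal G-F$ is infinite and is adjacent to every sheet of $F$. By Halin's lemma [H], only finitely many sets of size $k$ separate two given vertices.

*The stabilizer of $F$ is infinite.* Let $B$ be $k$-thick. If $hB-F$ meets two components of $\mathcal G-F$, then $h^{-1}F$ separates two vertices of $B$. If the stabilizer were finite, this would happen for only finitely many $h$. Each other $h$ determines a component, and $h$ and $hs$ determine the same one. As $G$ is one-ended, almost all $h$ would determine a single component, and the other components would be finite. This is a contradiction.

Let $Q$ be the commensurator of this stabilizer. By (D), $Q$ is quasiconvex and virtually stabilizes each sheet of $F$. By Lemma 4, $C=S\cap Q$ generates a finite group.

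Let $r\notin Q$ be an involution. If $F$ separated two sheets of $rF$, Halin's lemma would show that $\operatorname{Stab}(rF)$ virtually stabilizes $F$. Conjugating by $r$ gives the reverse inclusion, so we would have $r\in Q$. Hence the nonempty set $rF-F$ lies in a single component $U_r$ of $\mathcal G-F$.

For any other component $U$, the set $U\cup(F-rF)$ is connected and misses $rF$. Applying $r$ gives $rU\subsetneq U_r$. If $r'\notin Q$ is another involution and $U_{r'}\ne U_r$, it follows that $rr'U_r\subsetneq U_r$. Therefore
$$U_r=U_{r'}\quad\text{whenever $rr'$ has finite order.}$$
Since $\Gamma-C$ is connected, all $s\in S-C$ give the same component $U(F)$. The same definition applies to each translate of $F$.

We claim that $U(sF)=sU(F)$ for all $s\in S$. For $s\notin C$ this is immediate. For $s\in C$, choose $t\notin C$ related to $s$. Then $U(sF)=sU_{sts}$, and $U_{sts}=U_t$ because $(sts)t$ has finite order. So $U(hF)=hU(F)$ for all $h\in G$, and $U_r=U(F)$ for every reflection $r\notin Q$.

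Now take a sheet $\Lambda'$ in another component. If the wall of a reflection $r$ meets $\Lambda'$, then $r\Lambda'$ meets $\Lambda'$ and so cannot lie in $U(F)$. Hence $r\in Q$. These reflections generate an infinite subgroup of $Q$ which is normalized by $\operatorname{Stab}\Lambda'$. So $\Lambda'$ lies in the limit set of $Q$, and hence in a sheet of $F$. This contradicts (D). □

A *quadrant* is the intersection of two half-spaces whose walls cross. Such walls meet only at the centre of a polygon, so by (D) their boundaries are disjoint.

**Lemma 6.** *Let $D$ be a half-space or a quadrant, and let $\rho>0$. Any two vertices sufficiently far from $X-D$ are joined by an edge path at distance at least $\rho$ from $X-D$.*

*Proof.* First let $D$ be the half-space of a root $\alpha$. For a vertex $h\in D$, write the positive root $h^{-1}\alpha$ as $\beta=\sum\beta_s\alpha_s$ and put $\phi(h)=\sum\beta_s$. We use $\phi$ as a Morse function, as in [B-B]. It is affine on each regular polygon. Only finitely many positive roots have bounded coefficient sum. So $\phi$ takes finitely many values on $D$ below any bound, and it is large exactly when $h$ is far from the wall.

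Let $N(h)$ be the set of $s$ with $\phi(hs)\le\phi(h)$. For such $s$,
$$\beta_s\ge\sum_{t\ne s}\cos(\pi/m_{st})\beta_t\ge\frac1{\sqrt2}\sum_{t\ne s}\beta_t.$$
Three such generators would force $\beta=0$. Two unrelated ones would make $\beta$ isotropic. So $N(h)$ generates a finite group, and $\Gamma-N(h)$ is connected.

Take a path in $D$, and suppose that $\phi$ attains its minimum on it away from the endpoints. If an edge from $h$ to $hs$ lies at this level, choose $t\notin N(h)$ related to $s$ and go the other way round the $(s,t)$-polygon. The new vertices are higher.

After this, each lowest vertex $h$ has two higher neighbours $hs,hs'$ on the path. Join $s$ to $s'$ in $\Gamma-N(h)$ and go round the corresponding polygons. This raises the minimum. Repeating, we push the path above any given level. The changes occur within a bounded distance of the vertices which were too low.

Now let $D$ be a quadrant with corner $o$. The walls through $o$ cut $X$ into sectors, each a fundamental domain for a dihedral reflection group. Folding $X$ onto a sector preserves the distance from $o$, so each sector is one-ended. The quadrant is a union of consecutive sectors, which meet along unbounded sets, so it is also one-ended.

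We can thus join the two vertices in $D$ outside a large ball about $o$. There, points near one wall are far from the other, and we push the path away from each wall in turn. □

Let $O(D)$ be the complement in $\partial X$ of the boundaries of the one or two half-spaces opposite to $D$.

**Lemma 7.** *The sheets contained in $O(D)$ span a nonempty connected subgraph of $\mathcal G$.*

*Proof.* Every nonempty open subset of $\partial X$ contains a sheet. Let $\mu$ bound the number of sheets through a point, and let $B$ be $2\mu$-thick. By Lemma 5, there is a finite set $B'\supseteq B$ of sheets in which any two sheets of $B$ remain joined after removing any $2\mu$ others.

By compactness there is $\rho$ such that a half-space at distance at least $\rho$ from $1$ meets at most $\mu$ sheets of $B'$. Call a vertex $h$ *deep* if it is at distance at least $\rho$ from $X-D$. For deep $h$, at most $2\mu$ sheets of $hB'$ fail to lie in $O(D)$. So the sheets of $hB$ which lie in $O(D)$ belong to one component of the subgraph. Adjacent deep vertices give the same component.

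Each sheet in $O(D)$ equals $h\Lambda$ for vertices $h$ arbitrarily far from $X-D$. Now apply Lemma 6. □

*Proof of Theorem II.* We realize the amalgam in $(*)$ inside $G$, with $J$ generated by a reflection. There are three steps.

*Step 1. A network of sheets.* Take crossing walls $e,f$ with half-spaces $e^\pm,f^\pm$. They are regularly branching trees, so their stabilizers are nonelementary. Let $t$ be an element of infinite order preserving $e^+$.

By Lemma 7, a sheet in $O(e^+)$ is joined to its $t$-translate by a path of sheets in $O(e^+)$. The $\langle t\rangle$-orbit of this path is a connected set $\mathcal N^+$. Define $\mathcal N^-$ in $O(e^-)$ in the same way.

Choose an element preserving $e^+$ whose attracting point is in $O(f^+)$ and whose repelling point is not fixed by $t$. After translating by a high power of it, we may assume that $\mathcal N^\pm$ and the fixed points of $t$ lie in $O(f^+)$.

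Next let $a$ preserve $f^+$, with attracting point in $O(e^+)$ and repelling point in $O(e^-)$. Take a finite connected set $\mathcal N_0$ of sheets in $O(f^+)$ which meets $a\mathcal N_0$. Choose $j_0$ so that $a^{\pm j}\mathcal N_0$ lies in $O(e^\pm)$ for $j\ge j_0$. By Lemma 7, join $\mathcal N^\pm$ to $a^{\pm j_0}\mathcal N_0$ by a path $\mathcal C^\pm$ of sheets in $O(f^+\cap e^\pm)$.

For large $k$ put
$$g=a^k,\qquad t'=gtg^{-1},\qquad E=e^-,\qquad E'=ge^+,$$
$$\mathcal N=\mathcal N^+\cup\mathcal C^+\cup\bigcup_{j_0\le j\le k-j_0}a^j\mathcal N_0\ \cup\ g\mathcal C^-\cup g\mathcal N^-.$$
As $k$ grows, $ge^+$ and $g^{-1}e^-$ shrink to the two fixed points of $a$, which lie in $\partial f$. So for large $k$ the half-spaces $E,E'$ are disjoint, also at infinity, and $\mathcal N$ is a connected set of sheets missing $\partial E\cup\partial E'\cup\partial f^-$. It is the union of a finite set, finitely many $\langle t\rangle$-orbits and finitely many $\langle t'\rangle$-orbits. The fixed points of $t$ and $t'$ lie outside $\partial f^-$.

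*Step 2. A quasiconvex group containing the network.* Let $\Sigma$ be $\partial E\cup\partial E'\cup\partial f^-$ with the fixed points of $t$ and $t'$ removed.

For each sheet in the finite set and each orbit representative above, form the set $\langle v\rangle L'\Omega$. Here $L'$ is the stabilizer of the sheet, $v$ is $1$, $t$ or $t'$ as appropriate, and $\Omega$ is a large ball about $1$. The union $Z$ of these finitely many sets is connected. Its limit set consists of the sheets of $\mathcal N$ and the fixed points of $t$ and $t'$.

The limit set of $\langle t\rangle Z$ meets $\partial E$ only in the fixed points of $t$, and $\langle t\rangle$ acts cocompactly on the rest of $\partial E$. The same holds for $t'$ and $E'$. So $\Sigma$ is covered by the interiors of half-spaces which miss $Z$, and whose walls form finitely many orbits $\langle u\rangle w$ with $u\in\{1,t,t'\}$.

The set of elements which move one of these walls to meet $Z$ is a finite union of sets
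$$\langle v\rangle L'x\operatorname{Stab}(w)\langle u\rangle .$$
It does not contain $1$. By (A), it misses some normal RFRS subgroup $N$ of finite index.

Cut $X$ along the $N$-translates of these walls. Let $D$ be the closure of the region containing $Z$, and let $V_0=\operatorname{Stab}_N D$. The group $V_0$ acts cocompactly on the convex set $D$, and its limit set misses $\Sigma$. It contains the intersections of $N$ with $\langle t\rangle$, with $\langle t'\rangle$, and with the stabilizer of each sheet of $\mathcal N$.

For $W=E,\ E',\ f^-$ let $C_W$ be $N\cap\langle t\rangle$, $N\cap\langle t'\rangle$, $1$ respectively. The group $C_W$ acts cocompactly on $W\cup\partial W$ minus the limit set of $C_W$, and this set misses $\partial D$. So the nearest point projection of $W$ to $D$ lies in the $C_W$-orbit of a compact set.

It follows that $\{v\in V_0:vW_1\cap W_2\ne\emptyset\}$ is a finite union of double cosets $C_{W_2}xC_{W_1}$. By (A), choose a normal subgroup $N_1\le N$ of finite index in $G$ which misses all of them except $C_{W_2}C_{W_1}$. Put $V=V_0\cap N_1$, and let $N_1\cap\langle t\rangle=\langle t^n\rangle$. Then $N_1\cap\langle t'\rangle=\langle t'^n\rangle$, and:

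(i) The $V$-translates of $E$ and $E'$ are equal or disjoint, no translate of $E$ meets $E'$, and the stabilizers of $E,E'$ in $V$ are $\langle t^n\rangle,\langle t'^n\rangle$.

(ii) The only such translates meeting $f^-$ are $E$ and $E'$. Also $vf^-$ misses $f^-$ for $1\ne v\in V$.

Let $M\le V$ be generated by $t^n$, $t'^n$ and the groups $N_1\cap\operatorname{Stab}\Lambda'$ for $\Lambda'\in\mathcal N$. It is finitely generated, since $\mathcal N$ is finite modulo the translations $t^n,t'^n$ on its periodic parts.

We check that $b_1(M)=0$ by an argument of Peterson and Thom [P-T]. A cocycle from $M$ to its Linnell division ring defines an affine action in which each nontrivial element has exactly one fixed point. Each sheet group has $b_1=0$, so it fixes a point. Adjacent sheet groups have infinite intersection by (D), so they all fix the same point. Each of $t^n,t'^n$ conjugates one sheet group to another, so it fixes that point too. Thus the cocycle is a coboundary.

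*Step 3. The amalgam.* The element $g$ carries the exterior of $E$ onto the interior of $E'$. By (i) and the Klein–Maskit ping-pong argument, $P=\langle V,g\rangle$ is the HNN extension with $gt^ng^{-1}=t'^n$. Moreover the walls $Pe$ are disjoint, and they cut $X$ into the translates of the region $D_0=X-V(E\cup E')$, whose stabilizer in $P$ is $V$.

By (ii), $f^-$ lies in the closure of $\bigcup_jg^jD_0$. Suppose that $pf^-$ meets $f^-$, where $p\in P$. They then meet at a point off the walls $Pe$, so $pg^{j'}D_0=g^jD_0$ for some $j,j'$. The element $v=g^{-j}pg^{j'}$ lies in $V$, and $vf^-$ meets $f^-$. So $v=1$ and $p\in\langle g\rangle$.

Thus the half-spaces $pf^-$, for $p\in P/\langle g\rangle$, are pairwise disjoint. Their reflections generate a free product which meets $P$ trivially. If $r$ is the reflection in $f$, we obtain
$$\langle P,r\rangle=P*_{\langle g\rangle}(\langle r\rangle\times\langle g\rangle).$$
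By Britton's Lemma, $\langle M,g\rangle$ is an HNN extension of $M$ to which the Proposition applies. It gives a finitely generated subgroup $H$, and by $(*)$ membership in $\langle H,r\rangle$ is unsolvable. □

## §5. Appendix. Quasiconvex Fibred Subgroups.

We prove the statement used in Lemma 4. It is related to the results on mapping tori of free groups in [L].

**Fibred Subgroup Theorem.** *Let $V$ be a hyperbolic RFRS group with a finite 2-dimensional classifying space and $\chi(V)>0$. Then $V$ has a quasiconvex subgroup $J\rtimes\mathbb Z$ with $J$ finitely generated and one-ended.*

*Proof.* Write $I_V$ for the augmentation ideal and $\mathcal D$ for the Linnell division ring. The space $\mathcal D\otimes I_V$ has dimension $b_1(V)+1$.

Take a finite presentation of $V$. Choose a set $\Sigma_0$ of its generators such that the elements $s-1$, for $s\in\Sigma_0$, form a basis of this space. We may include a generator $s_0$ which is nonzero in $H_1(V;\mathbb Q)$. The chain complex of the Cayley complex relative to its $\Sigma_0$-edges is then acyclic over $\mathcal D$ in degrees $\le1$.

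Apply (B) to obtain $V'$ and $U$. In the quotient of the Cayley graph by $V'$, the $s_0$-edges form disjoint cycles passing through all vertices. Call the other $\Sigma_0$-edges *extra* and the remaining edges *ordinary*. There are $\beta=b_1(V')$ extra edges. Choose an epimorphism $\varphi:V'\to\mathbb Z$, a multiple of a character in $U$, which is nonzero on each $s_0$-cycle. Let $N=\ker\varphi$.

Give the edges of the Cayley graph integer heights compatible with $\varphi$. An ordinary edge is the boundary of a Novikov 2-chain modulo $\Sigma_0$-edges. Truncating that chain shows that its endpoints are joined by a path of $\Sigma_0$-edges and higher ordinary edges. The same holds with lower in place of higher. By equivariance, we may take all edges of these paths to have height within $c-1$ of the given edge, for a constant $c$.

In the quotient by $N$, let $\Theta(i,j)$ consist of all $s_0$-edges, the extra edges with height in $[i-c,j+c]$, and the ordinary edges with height in $[i,j]$. The $s_0$-edges form finitely many lines. So for large $\ell$, the graph $\Theta(1,\ell-1)$ is connected and every relator lifts to $\Theta(0,\ell)$.

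Let $B$, $A$, $A'$ be the images in $N$ of the fundamental groups of $\Theta(0,\ell)$, $\Theta(1,\ell)$, $\Theta(0,\ell-1)$. They are finitely generated. By van Kampen's theorem, as in [B-S],
$$V'=\langle B,t;\ tA't^{-1}=A\rangle,\qquad\varphi(t)=1.$$
By the choice of $c$, the group $B$ is generated by $A$ and $\beta$ elements $x_i$. It is also generated by $A'$ and $\beta$ elements $x_i'$.

*We claim that $B=A*F$, where $F$ is free on the $x_i$.* Suppose that the $x_i-1$ were dependent over $\mathcal D$ in $I_B/\mathbb ZB\cdot I_A$. Then adjoining the groups $t^{-1}Bt,\ t^{-2}Bt^2,\dots$ to $B$ in turn would raise $b_1$ by at most $\beta-1$ each time. The first $k$ of them, with $B$ and $t^k$, generate the subgroup of index $k$ in $V'$. This gives $k\beta\le k(\beta-1)+O(1)$, which is absurd.

So $I_B/\mathbb ZB\cdot I_A$ is free on the $x_i-1$, and $\mathbb ZB\otimes I_{A*F}\to I_B$ is injective. The kernel of this map is the abelianization of the kernel of $A*F\to B$. That kernel is free by Kurosh's theorem, so it is trivial. This proves the claim, and the same argument applies to $A'$.

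It follows that $N$ is the free product of $B$ and the free group on the elements
$$t^{-k}x_it^k,\qquad t^kx_i't^{-k}\qquad(k\ge1).$$
Write $B=J_1*\cdots*J_r*F'$ with $F'$ free and each $J_i$ one-ended. Here $r\ge1$, since otherwise $\chi(V')=-\beta\le0$. Conjugation by $t$ permutes the $N$-conjugacy classes of the $J_i$. So some $g\in V'$ with $\varphi(g)\ne0$ normalizes $J=J_1$.

It remains to show that $\langle J,g\rangle$ is quasiconvex. Give $N$ the word metric defined by finite generating sets of the factors of $B$ and the free generators above. Conjugation by $t$ shifts all but finitely many of these generators. So the automorphism $\psi(x)=g^{-1}xg$ and its inverse are $C$-Lipschitz for some $C$.

Let $p(x)\in J$ be the initial $J$-syllable of $x\in N$, which may be trivial. Suppose that $p(x)=1$. The $i$-th vertex of a geodesic from $1$ to $x$ is at distance $i$ from $J$, so its image under $\psi$ is at distance at least $i/C$. Consecutive images are within distance $C$. Hence $p$ is constant on the images with $i>C^2$, and $p(\psi x)$ has bounded length.

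By $J$-equivariance, $p(\psi x)$ and $\psi(p(x))$ are uniformly close in $J$ for all $x\in N$. Therefore $g^kx\mapsto g^kp(x)$ is a coarsely Lipschitz retraction of $\langle N,g\rangle$ onto $\langle J,g\rangle$. As $\langle N,g\rangle$ has finite index in $V$, the subgroup $\langle J,g\rangle$ is undistorted, and hence quasiconvex. □
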